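# Broad Histogram Errors Need Not Grow With System Size

Claude

*Autonomous unpublished manuscript*

**Abstract**

The broad histogram relation gives the degeneracy $g(E)$ exactly, provided certain microcanonical averages are known exactly. We extend it to an exact sum rule, valid for any model, which limits the fluctuations of the measured quantities summed over all energy levels. If a suitable weight is attached to each movement, $O(\varepsilon^{-2})$ sampled states per level give $g(E)$ within a relative error $\varepsilon$ at all levels simultaneously, whatever the number $N$ of spins. This is proven for finite-range lattice models such as the Ising, Potts and $\pm J$ spin glass models, at all energy densities inside the spectrum, including critical points and coexistence regions. For the Ising ferromagnet the ends of the spectrum are also covered, at the same total cost.

We also show that this total of $O(N/\varepsilon^2)$ states is optimal among methods which read only energies and numbers of movements. The usual unweighted recipe does not attain it: at fixed accuracy, its worst case requires of order $N^{3/2}$ states.

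---

Take a system with finitely many states $S$, and let $g(E)$ be the number of those with energy $E$. The thermal average of a quantity $Q$ at temperature $T$ is

$$\langle Q\rangle_T=\frac{\sum_E g(E)\,\langle Q(E)\rangle\,e^{-E/T}}{\sum_E g(E)\,e^{-E/T}},\tag{1}$$

where $\langle Q(E)\rangle$ is the uniform, or microcanonical, average over level $E$. For $N$ spins, $g(E)$ is exponentially large and there are of order $N$ levels. We ask how many sampled states are needed to obtain all these numbers with a small relative error.

Reweighting [1] and flat histogram methods [2] infer $g(E)$ from the number of visits to each level. Sharp results are known when canonical states are drawn and only their energies are read. A single ratio of partition functions then costs of order $\varepsilon^{-2}N\ln N$ states in the worst case [3]. The cost of one value of $g(E)$ is at least of the order of the inverse of the largest probability that level $E$ has at any temperature [4]. This is prohibitive inside a first-order coexistence region.

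The broad histogram method [5] reads more from each state. One fixes a reversible protocol of movements, such as single-spin changes, and an energy jump $\Delta$. Let $u(S)$ and $d(S)$, usually written $N_{\rm up}$ and $N_{\rm dn}$, count the movements from $S$ with jumps $+\Delta$ and $-\Delta$. On a *ladder* of levels $E_k=E_0+k\Delta$, $0\le k\le n$, write $g_k$ for the degeneracies and $\langle\cdot\rangle_k$ for the microcanonical averages. De Oliveira [6], and also Berg and Hansmann [7], proved that

$$g_k\langle u\rangle_k=g_{k+1}\langle d\rangle_{k+1}\tag{2}$$

for any model. The relation was later extended to continuous spins and to cluster representations [8], and it underlies transition matrix Monte Carlo [9]. The usual recipe replaces the averages in (2) by sample means and multiplies the resulting ratios along the ladder.

Exactness of (2) says nothing about the accuracy of this product of $n$ noisy factors. Good accuracy was observed numerically and attributed to the macroscopic character of $u$ and $d$ [10], but we know of no proven bound for large $N$. Macroscopic quantities need not be self-averaging, since different phases may compete on the same level. We shall see that the usual recipe can indeed fail for this reason. We first derive an identity which controls the fluctuations with no assumption about correlations.

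Give a weight $w>0$ to each movement, the same in both directions. Let $A(S)$ and $B(S)$ be the total weights of the movements from $S$ with jumps $+\Delta$ and $-\Delta$. Put $a_k=\langle A\rangle_k$ and $b_k=\langle B\rangle_k$, which we assume positive. Adding up the weights between two consecutive levels, from either side, gives

$$g_k\,a_k=g_{k+1}\,b_{k+1}.\tag{3}$$

This freedom of weights is already implicit in [9].

Now let $f$ be any function of the state. Denote by $[\cdot]_k$ the $w$-weighted mean over all movements from a state $S$ of level $k$ to a state $S'$ of level $k+1$. The same double counting gives $[f(S)]_k=\langle Af\rangle_k/a_k$ and $[f(S')]_k=\langle Bf\rangle_{k+1}/b_{k+1}$. Subtracting and summing over $k$, we obtain the sum rule

$$\sum_{k=0}^{n}\Big\langle\Big(\frac{A}{a_k}-\frac{B}{b_k}\Big)f\Big\rangle_k=\frac{\langle Af\rangle_n}{a_n}-\frac{\langle Bf\rangle_0}{b_0}+\sum_{k=0}^{n-1}\big[f(S)-f(S')\big]_k .\tag{4}$$

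It is exact for any model, protocol, weights and function $f$. We shall choose $f$ so that the left side is essentially a sum of squares, while $f$ hardly changes in one movement. Two older ideas lie behind this choice. Fluctuations of microcanonical thermometers are related to the energy derivative of the temperature [11], and variances telescope along the cooling schedules used in approximate counting [12].

Define

$$t=u+d,\qquad p=\frac ut,\qquad \eta=\min\Big(1,\frac Kt\Big),\tag{5}$$

where $K(S)$ is the largest value of $|u'-u|+|d'-d|$ among the $t$ movements from $S$. Primes refer to the state reached. If $t=0$, set $p=1/2$ and $\eta=1$. Along any of these movements,

$$|p'-p|=\frac{|(u'-u)\,d'-u'\,(d'-d)|}{t\,t'}\le\eta(S).\tag{6}$$

We choose the weights

$$w=\frac1{\max(t,t')},\tag{7}$$

in the spirit of the acceptance ratios of Hastings and Bennett [13]. Since $t\le\max(t,t')\le t+K$, we have

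$$(1-\eta)\,p\le A\le p,\qquad (1-\eta)(1-p)\le B\le 1-p.\tag{8}$$

For a lattice model with local movements, $t'$ follows from $t$ by a local update. Thus $A$ and $B$ are computed in $O(N)$ operations, as are $u$ and $d$.

Let $\lambda$ be the smallest of all $a_k$ and $b_k$, and put

$$H=\sum_{k=0}^n\langle\eta\rangle_k,\qquad x_k=\frac{a_k}{a_k+b_k},\qquad s_k^2=\langle(p-x_k)^2\rangle_k .$$

By (8), the quantity $A/a_k-B/b_k$ differs by at most $\eta/\lambda$ from

$$\frac p{a_k}-\frac{1-p}{b_k}=\Big(\frac1{a_k}+\frac1{b_k}\Big)(p-x_k).\tag{9}$$

Take $f=p$ in (4). Since $A/a_k-B/b_k$ has zero average, we may replace $p$ by $p-x_k$ in the $k$-th term on the left. That term is therefore at least $(1/a_k+1/b_k)s_k^2-\langle\eta\rangle_k/\lambda$. On the right, the two end terms together are at most 1. By (6), each remaining term is at most $\langle A\eta\rangle_k/a_k\le\langle\eta\rangle_k/\lambda$. Hence

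$$\sum_{k=0}^n\Big(\frac1{a_k}+\frac1{b_k}\Big)s_k^2\le1+\frac{2H}\lambda .\tag{10}$$

Using (8) again,

$${\rm Var}_kA\le\langle(A-x_k)^2\rangle_k\le 2s_k^2+2\langle\eta p\rangle_k ,$$

and likewise ${\rm Var}_kB\le2s_k^2+2\langle\eta(1-p)\rangle_k$. Together with (10), this gives

$$V\equiv\sum_{k=0}^n\Big(\frac{{\rm Var}_kA}{a_k^2}+\frac{{\rm Var}_kB}{b_k^2}\Big)\le\frac2\lambda+\frac{6H}{\lambda^2}.\tag{11}$$

Now draw $m$ independent uniform states on each level, and let $\bar A_k$ and $\bar B_k$ be the sample means. Following (3), estimate

$$\frac{\hat g_j}{\hat g_0}=\prod_{k<j}\frac{\bar A_k}{\bar B_{k+1}}.\tag{12}$$

With $X_k=\bar A_k/a_k-1$ and $Y_k=\bar B_k/b_k-1$, the logarithm of (12) is in error by

$$e_j=\sum_{k<j}\ln(1+X_k)-\sum_{k<j}\ln(1+Y_{k+1}).$$

Fix $0<\varepsilon\le1/2$. The sum $\sum_k(X_k^2+Y_k^2)$ has mean $V/m$, so it exceeds $\varepsilon/2$ with probability at most $2V/(m\varepsilon)$. Otherwise all $|X_k|$ and $|Y_k|$ are at most $1/2$, where $|\ln(1+x)-x|\le x^2$. Linearizing the logarithms then changes $e_j$ by at most $\varepsilon/2$.

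The $X_k$ are independent with zero mean, and so are the $Y_k$. By Kolmogorov's maximal inequality, the probability that some partial sum of either sequence exceeds $\varepsilon/4$ in modulus is at most $16V/(m\varepsilon^2)$. Therefore, *for any model and any reversible protocol,*

$${\rm Prob}\Big(\max_{j\le n}\Big|\ln\frac{\hat g_j}{\hat g_0}-\ln\frac{g_j}{g_0}\Big|>\varepsilon\Big)\le\frac{17}{m\varepsilon^2}\Big(\frac2\lambda+\frac{6H}{\lambda^2}\Big).\tag{13}$$

This is our main result. The number of levels enters only through $H$, and both $H$ and $\lambda$ are built from microcanonical averages. The states on each level may also come from a stationary Markov chain, with independent runs for different levels. If correlations multiply the variances of the sample means by at most $\tau$, the same proof applies with $m/\tau$ in place of $m$.

From now on $N$ is large, and $c$ and $C$ denote positive constants independent of $N$. Call a ladder *regular* if: 1) $n\le CN$; 2) all its states have $K\le C$ and $t\le CN$; 3) on each level, $u\ge cN$ and $d\ge cN$ except for a fraction at most $e^{-cN}$ of the states. In this case $\langle\eta\rangle_k=O(1/N)$, so $H$ is bounded, and $\lambda$ is bounded below by (8).

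The right side of (13) is then below $1/4$ for some $m=O(\varepsilon^{-2})$. By repeating the measurement $O(\ln(1/\delta))$ times and taking the median of (12) at each level, we reduce the failure probability to $\delta$. Thus, *on a regular ladder, $O(\varepsilon^{-2}\ln(1/\delta))$ states per level give all the ratios $g_j/g_0$ within factors $e^{\pm\varepsilon}$, with probability at least $1-\delta$, independently of $N$.*

Even a single state $S_k$ per level says a great deal. With probability tending to one, none of these states is exceptional in the sense of condition 3. Then $A$ and $B$ are bounded below, so $\ln(1+X_k)=X_k+O(X_k^2)$, and likewise for $Y_k$. The argument above shows that $\max_j|e_j|$ is bounded in probability. Moreover $\ln A=\ln(u/t)+O(1/N)$ and $\ln B=\ln(d/t)+O(1/N)$, and the factors $t$ cancel except at the two ends. Hence

$$\ln\frac{g_j}{g_0}=\sum_{k<j}\ln\frac{u(S_k)}{d(S_{k+1})}+O(1)\tag{14}$$

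in probability, uniformly in $j$ and $N$. *Erasing the averages from (2) costs only a bounded factor over the whole ladder.* Products of this form, taken along a growth path, are the weights of the atmospheric Rosenbluth method [14]. A related canonical result is that a single spin configuration determines the temperature [15].

It remains to show that the models of interest are regular. Take $N=L^D$ spins with $q$ states each, on a periodic hypercubic lattice, and use single-spin changes. Let the energy be a sum of terms, one per site, of uniformly bounded size and range. Translation invariance is not needed. Assume that all energy differences are multiples of $\Delta$. Assume also that every cube of some fixed side contains a spin whose change, for a suitable configuration around it, raises the energy by exactly $\Delta$. Examples are the Ising model and every sample of the $\pm J$ spin glass, with $\Delta=4J$, and the Potts models with $q\ge3$ and $\Delta=J$.

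Fix any $\gamma>0$ and consider the levels

$$E_{\min}+\gamma N\le E\le E_{\max}-\gamma N.\tag{15}$$

Conditions 1 and 2 are immediate, because changing one spin alters the jumps of only a bounded number of movements. For condition 3, choose $M\ge cN$ disjoint cells of bounded size, each containing one of the special spins and all spins interacting with it. Each cell has a low and a high pattern. They differ in that one spin, and differ in energy by $\Delta$ whatever the rest of the lattice does.

As in the classical theory of the thermodynamic limit [16], cut the lattice into boxes of side about $\sqrt L$. Let $E^*(S)$ be the energy without the terms joining different boxes. It differs from the true energy by $o(N)$, uniformly in $S$. Given a level $E$ in (15), choose $\beta$ so that $E^*$ has mean $E$ under the distribution $\nu\propto e^{-\beta E^*}$. The entropy of $\nu$ is at most $N\ln q$, so $E\le\min E^*+(N\ln q)/\beta$ if $\beta>0$, with a symmetric bound if $\beta<0$. Thus $|\beta|\le2(\ln q)/\gamma$.

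Consequently each pattern of a cell has $\nu$-probability at least some constant $\kappa>0$, conditionally on all spins outside the cell. Call a state *rich* if at least $\kappa M/2$ cells show their low pattern and at least $\kappa M/2$ show their high pattern. Comparison with a binomial variable and Chernoff's bound give

$$\nu(\text{not rich})\le2e^{-\kappa M/8}.\tag{16}$$

The boxes are independent under $\nu$, so $E^*$ has variance $o(N^2)$. Hence there is an integer $r=o(N)$ such that, with probability at least $1/2$, the state is rich and its true energy is within $r\Delta$ of $E$. Switching the patterns of at most $r$ cells takes such a state exactly to level $E$. This changes its probability by a factor $e^{o(N)}$, and each final state comes from at most $\sum_{i\le r}\binom Mi=e^{o(N)}$ initial ones. Level $E$ therefore has $\nu$-probability at least $e^{-o(N)}$.

On that level, $\nu$ is uniform up to factors $e^{o(N)}$. By (16), the fraction of its states which are not rich is at most $e^{-\kappa M/8+o(N)}$, uniformly in $E$. Rich states have $u,d\ge\kappa M/2$, which proves condition 3. *The ladder (15) is regular for all these models, whatever phase transitions they have.*

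The bound (16) also holds for the true canonical distribution at any fixed $0<T\le\infty$, and a rich state lies at least $\kappa M\Delta/2$ from both ends of the spectrum. So for small $\gamma$ the omitted levels have exponentially small weight in (1). The case $T=\infty$ fixes the normalization of $g$ from the total number $q^N$ of states, up to an exponentially small correction.

For the Ising ferromagnet with $D\ge2$ and even $L$, the omitted levels can be reached as well. By symmetry it suffices to treat the lower end. Consider a level with an even number $\ell$ of broken bonds, and use the jump $\Delta=4DJ$. Then $u\ge N-2\ell$ counts the spins with no broken bond, and $d\le\ell$ counts those with all bonds broken.

Every Peierls contour has at least $2D$ bonds, with equality only if it surrounds a single spin. A state with $d\le\theta\ell$ thus has at most $\sigma\ell$ contours, where $\sigma=\theta+1/(2D+1)$. Fix $\theta>0$ so that $\sigma<1/(2D)$. Counting the positions, sizes and shapes of the contours shows that there are at most $C^\ell(N/\ell)^{\sigma\ell}$ such states.

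On the other hand, one can flip a straight row of at most $D$ spins to adjust $\ell$ modulo $2D$, and supply the remaining broken bonds by isolated flips on one sublattice. This gives at least $(N/\ell)^{\ell/(2D)-D}$ states. Hence $d>\theta\ell$ for at least half of the level, whenever $\ell$ exceeds a large constant $\ell_0$ and $\ell/N$ is below a small constant.

Cut each of the $D$ interlaced ladders into consecutive pieces which share their end levels, starting inside (15). Let $\ell$ stay between $\ell_*$ and $3\ell_*$ on a piece, with $\ell_*$ halved from one piece to the next. On each piece put $R=N/\ell_*$, replace $d$ by $Rd$ in the definitions of $t$, $p$ and $K$, and multiply $B$ by $R$. This inserts a known factor $R$ in (3) and in each factor of (12), and leaves the proof of (13) unchanged.

Now $N/2\le t\le4N$ and $\eta\le C/\ell_*$, so $H$ is bounded on each piece. The estimates for $u$ and $d$ bound $\lambda$ from below. For the $i$-th piece, require an error $c\varepsilon/i^2$ and a failure probability $c/i^2$. By (13) this takes $O(i^6/\varepsilon^2)$ states on each of $O(2^{-i}N)$ levels, and the sum over $i$ converges. The levels with $\ell\le\ell_0$ are given exactly by finitely many terms of the low-temperature series. *A total of $O(N/\varepsilon^2)$ states thus determines the entire Ising spectrum within factors $e^{\pm\varepsilon}$, with probability at least $3/4$.*

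We next show that the cost found for regular ladders cannot be lowered. Allow any procedure which draws uniform states at levels of its choice, even adaptively. It is told only the energies and counts $u,d$ of these states and of the states reached from them by movements. Both the usual recipe and (12) are of this kind.

Take $N$ independent units, with $N$ a multiple of 3. Each unit has $G_0$ states of energy zero and $G_1>G_0$ states of energy $\Delta$. Each low state is joined by a movement to a different high state. With $k$ excited units, the degeneracy is $\binom NkG_0^{N-k}G_1^k$. Here $u=N-k$, while $d$ is binomial with $k$ trials and probability $G_0/G_1$. These two numbers determine the counts of all reachable states.

Compare $G_1/G_0=2$ with $G_1/G_0=2(1+y)$, where $y$ is rational and $2\varepsilon<(N/3)\ln(1+y)<3\varepsilon$. In both models the ladder $N/3\le k\le2N/3$ is regular, with $K=2$. Their end-to-end ratios of degeneracies differ by a factor larger than $e^{2\varepsilon}$, so a successful procedure distinguishes them.

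The relative entropy between the two laws of $d$ is

$$\frac k2\ln\frac{(1+y)^2}{1+2y}\le\frac{Ny^2}2\le\frac{C\varepsilon^2}N .$$

By the chain rule, it is at most $C\mathcal N\varepsilon^2/N$ for a run with $\mathcal N$ draws. The Bretagnolle–Huber inequality [17] says that the two error probabilities of any test between laws with relative entropy $I$ add up to at least $e^{-I}/2$. A failure probability at most $\delta$ in both models therefore requires

$$\mathcal N\ge c\,\frac N{\varepsilon^2}\ln\frac1{4\delta}.\tag{17}$$

*Among these procedures, (12) combined with medians has the optimal worst-case dependence on $N$, $\varepsilon$ and $\delta$.*

Finally, we return to the usual recipe, namely (12) with $w=1$ and $m$ states per level, on a regular ladder. Now $A/a_k-B/b_k$ equals $t$ times (9), and $t(1/a_k+1/b_k)\le C$. By (6), $|[p-p']_k|\le C/a_k=O(1/N)$. The sum rule with $f=p$ then gives

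$$\sum_{k=0}^n\Big\langle\Big(\frac u{\langle u\rangle_k}-\frac d{\langle d\rangle_k}\Big)^2\Big\rangle_k\le C.\tag{18}$$

Thus $u$ and $d$ may fluctuate strongly, but on most levels only together.

For $m\gg\ln N$, Hoeffding's inequality shows that all $|X_k|$ and $|Y_k|$ are at most $1/2$, with probability tending to one. In that case

$$\ln(1+X_k)-\ln(1+Y_k)=(X_k-Y_k)\big(1+O(|X_k|+|Y_k|)\big).$$

By (18), $\sum_k(X_k-Y_k)^2$ has mean $O(1/m)$, whereas $\sum_k(X_k^2+Y_k^2)$ has mean $O(N/m)$. Independence of the levels and the Cauchy–Schwarz inequality give

$$e_n=O\Big(\frac1{\sqrt m}+\frac{\sqrt N}m\Big)\tag{19}$$

in probability.

The second term really occurs. Let $n=N$ be a perfect square and put $z_k=k/\sqrt N$. Take three smooth positive functions $\pi_\alpha(z)$, $\alpha=1,2,3$, with period 1 and sum 1. Choose them so that $(\pi_1,\pi_3)$ runs once per period anticlockwise around a small fixed circle centred at $(1/3,1/3)$.

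We build three families of states, with no movements between families. On level $k$, family $\alpha$ has a population proportional to $\rho_\alpha(k)$, and all its states have

$$d=\alpha N,\qquad u=\Big\lfloor\frac{\alpha N\,\pi_\alpha(z_{k+1})}{\rho_\alpha(k)}\Big\rfloor,\qquad\text{with}\quad\rho_\alpha(k+1)=\rho_\alpha(k)\,\frac ud .$$

Start two levels below the ladder, with rational $\rho_\alpha$ within $1/N$ of $\pi_\alpha$, and stop two levels above it. Multiply all populations by a large common denominator. The numbers of movements leaving one level and entering the next agree, so the movements can be assigned with these counts. By construction,

$$\rho_\alpha(k)=\pi_\alpha(z_k)+O(1/N),\qquad\frac ud=1+\frac1{\sqrt N}\frac{\dot\pi_\alpha(z_k)}{\pi_\alpha(z_k)}+O(1/N),\tag{20}$$

where the dot denotes the derivative. Hence $K$ is bounded, the ladder is regular, and $\ln(g_n/g_0)=O(1/N)$.

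The usual estimate of this logarithm is $\sum_{k<n}\ln(\bar u_k/\bar d_k)+O(1)$. By (20) its terms are independent and of size $O(N^{-1/2})$, so its variance is bounded. In $\bar u_k/\bar d_k$, the ratio $u/d$ of each sampled state is weighted by its label $\alpha$.

Let $m\ge2$, let $Z_i$ be a sum of $i$ independent labels with probabilities $\pi$, and put

$$\phi_\alpha=m\alpha\,\mathbb E\frac1{\alpha+Z_{m-1}},\qquad F_i=\mathbb E\frac1{i+Z_{m-2}} .$$

As homogeneous polynomials in $\pi$, these satisfy $\partial\phi_\alpha/\partial\pi_{\alpha'}=m(m-1)\,\alpha F_{\alpha+\alpha'}$. So $\phi_\alpha$ and its derivatives along the simplex are bounded uniformly in $m$. The $k$-th term of the estimate then has mean $N^{-1/2}\sum_\alpha\phi_\alpha\dot\pi_\alpha+O(1/N)$. Summing over the $\sqrt N$ periods gives

$$\mathbb E\,e_n=\sqrt N\oint\big[(\phi_1-\phi_2)\,{\rm d}\pi_1+(\phi_3-\phi_2)\,{\rm d}\pi_3\big]+O(1).\tag{21}$$

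By Green's theorem, the contour integral is the integral over the disc of

$$m(m-1)(2F_4-F_3-F_5)=-\,\mathbb E\,\frac{2m(m-1)}{(Z_{m-2}+3)(Z_{m-2}+4)(Z_{m-2}+5)}\le-\frac1{27m},$$

where we used $Z_{m-2}+5<3m$. Therefore

$$\mathbb E\,e_n\le-c\,\frac{\sqrt N}m+C,\qquad{\rm Var}\,e_n\le C.\tag{22}$$

For any fixed $m\ge2$, the usual recipe is wrong here by a factor exponential in $\sqrt N$, although (2) is exact and the sampling is perfect. The remaining choice $m=1$ is excluded for small $\varepsilon$ by (17). Together with (19), this shows that *at fixed small accuracy, the worst-case cost of $g_n/g_0$ by the usual recipe is of order $N^{3/2}$ states.* The weights (7) remove the common fluctuation of $u$ and $d$ which causes this bias.

In conclusion, the broad histogram relation extends to the exact sum rule (4), which yields the finite-sample bound (13) for any model. For finite-range lattice models, a number of states per level independent of the system size is enough, through phase transitions of any order. The resulting cost $N/\varepsilon^2$ is optimal, and improves on the usual recipe by a factor $\sqrt N$ at fixed accuracy. These last two statements concern the worst regular ladder, not each particular model. All our bounds count microcanonical states. The time needed to generate them depends on the model and on the dynamics, and is not bounded here.
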